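# A short proof that a graph product interprets its core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals-Ruiz, Kazachkov and de la Nuez González proved that a graph product whose vertex groups satisfy non-generic almost positive sentences uniformly interprets the core of its graph, together with the vertex groups. We give a short proof that uses only Bass–Serre theory and standard facts about graph products.

## 1. Introduction

Throughout, $\Gamma$ is a finite simplicial graph, the groups $G_v$ ($v\in\Gamma$) are nontrivial, and $G$ is their graph product. We first recall the setting of [CKN].

### Definitions

**Graphs.** For $\Lambda\subseteq\Gamma$, let $G_\Lambda=\langle G_v:v\in\Lambda\rangle$ and let $\Lambda^\perp$ be the set of vertices adjacent to all of $\Lambda$. Put $\operatorname{lk}v=\{v\}^\perp$ and $\operatorname{st}v=\operatorname{lk}v\cup\{v\}$. A vertex $w\ne v$ *dominates* $v$ if $\operatorname{lk}v\subseteq\operatorname{lk}w$, and is a *twin* of $v$ if the links are equal. A *module* is a set of vertices that all have the same neighbours outside the set.

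A nonempty set of vertices is *irreducible* if it is not a join. Every set is the join of its irreducible *factors*. An irreducible set is *large* unless it is a single vertex or a pair of vertices whose groups both have order 2. The labelled graph $\Gamma$ is:

- *reduced* if distinct vertices have distinct stars;
- *positive reduced* if every module with at least two vertices has a large factor;
- *almost positive reduced* if all factors of every such module are large.

Each of the last two conditions implies that $\Gamma$ is reduced and that no two twins both have groups of order 2.

**Sentences.** After inserting dummy variables, a positive formula has the form
$$\psi(z)=\forall x_1\exists y_1\cdots\forall x_m\exists y_m\ \bigvee_j\Sigma_j(z,x,y)=1,$$
where $z$ is a tuple, the $x_i,y_i$ are single variables, and each $\Sigma_j=1$ is a system of equations. Let $c$ be a tuple in a group $K$. A *formal solution of $\psi(c)$ over $K$* consists of elements $\alpha_i\in K*F(x_1,\dots,x_i)$ with $\Sigma_j(c,x,\alpha)=1$ for some $j$.

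An *almost positive* sentence has the form
$$\exists z\,\big(\theta_1(z)\ne1\wedge\dots\wedge\theta_r(z)\neq1\wedge\psi(z)\big).$$
It is *simple* if $r=1$. It is *non-generic* if $\psi(c)$ has no formal solution over $K$ whenever all $\theta_i(c)\ne1$ in $K$. This is the definition in [CKN], since a formal solution involves only finitely many elements and relations of $K$.

A positive sentence ($r=0$) is *nontrivial* if it fails in a non-abelian free group. It is then non-generic, because killing $K$ in a formal solution would prove the sentence in every group.

**The core.** A vertex $v$ is *weak* if it is dominated and $G_v\equiv\mathbb Z$. It is *dihedral* if $G_v\equiv D_\infty$. A weak vertex $v$ is *redundant* if $\operatorname{lk}v=\bigcap_{w\in W}\operatorname{st}w$ for some set $W\not\ni v$.

The *core* is obtained by deleting redundant vertices one at a time until none remains. Links and stars are computed in the current graph, while "weak" always refers to $\Gamma$. Weak vertices are labelled $\mathbb Z$, dihedral vertices $D_\infty$, and the others $G_v$.

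The *split core* is obtained from the core by replacing each dihedral vertex with two twins labelled $\mathbb Z/2$. It also records which vertices labelled $\mathbb Z/2$ had the same link in $\Gamma$. A class of $q$ such vertices comes from $\lfloor q/2\rfloor$ dihedral vertices and $q\bmod2$ vertices with group $\mathbb Z/2$. So the split core determines the core.

### Results

Fix an integer $N$, a finite set of sentences $\Phi$, a sentence $\zeta$ true in $\mathbb Z$, and a sentence $\delta$ true in $D_\infty$. As in [CKN, §9], let $\mathcal C$ be the class of graph products such that:

- cliques have at most $N$ vertices;
- each vertex group satisfies a sentence of $\Phi$;
- a vertex group satisfying $\zeta$ (resp. $\delta$) is elementarily equivalent to $\mathbb Z$ (resp. $D_\infty$);
- either **(P)** $\Phi$ consists of nontrivial positive sentences and $\Gamma$ is positive reduced, or **(A)** $\Phi$ consists of simple non-generic sentences and $\Gamma$ is almost positive reduced.

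A labelled graph is *uniformly interpretable* if parameter-free formulas, depending only on the class, do two things. They interpret the graph on a set of tuples. They also attach to each such tuple a quotient of two subgroups, defined from the tuple, that is isomorphic to the label of its vertex.

**Theorem A (the interpretation theorem of [CKN]).**

1. *The split core is uniformly interpretable in $\mathcal C$. In particular, if no vertex is weak or dihedral, so is $\Gamma$ with all its vertex groups.*
2. *The core is uniformly interpretable in the subclass where at most $N$ dihedral vertices share a link. Here the label $D_\infty$ is recorded by a definable predicate.*
3. *Let $G\equiv G'$ be graph products over finite graphs, both of type (P) or both of type (A). Then there is an isomorphism $f$ between their cores with $G_v\equiv G'_{f(v)}$.*

If parameters are allowed, fewer hypotheses are needed.

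**Theorem B.** *Suppose $\Gamma$ is reduced and $G_v$ satisfies a non-generic almost positive sentence, simple or not. Then $G_v$ is interpretable in $G$ with parameters. The formulas depend only on the sentence and on a bound $N$ for the size of cliques.*

### Previous work and what is new

Theorem A is due to [CKN]. The case of finite abelian vertex groups goes back to [CKR]. The proof in [CKN] is the only one I know. It imports four results from [CGN]: quantifier reduction, closure under extensions, uniform small cancellation, and a theorem on formal solutions. It then proves acylindricity estimates, constructs small cancellation tuples in arbitrary subgroups, and isolates the vertex groups by an induction on levels.

The proof here is new, as is Theorem B. It has three steps.

1. We define one vertex group using parameters chosen inside it (§§3–4). These parameters act as rotations of a tree, so one explicit word and a counting argument suffice.
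2. We do not analyse what the formulas define for other parameters. A test on centralisers discards the harmful ones (§5).
3. We read off the core from a closed formula (§6).

No result of [CKN] or [CGN] is used. Quantifier reduction, closure under extensions, acylindricity and the induction on levels are not needed at all.

Several ideas are borrowed. Formal solutions are due to Merzlyakov [Me]; see [AF] for a general version. Replacing universal quantifiers by words comes from [CGN, CKN]. Our count of cuts resembles an argument of Plandowski and Rytter [PR], and our map $s\mapsto\tilde s$ is a non-commutative analogue of Brooks's counting functions [Br]. The blocks of §5, and their ordering by stars, adapt the completions of $\Gamma$ in [CKN].

### Two remarks on the hypotheses

**The bound in A(2) cannot be dropped.** The arXiv version of [CKN] omits it. The free product of $q$ copies of $\mathbb Z/2$ has a reduced decomposition with $\lfloor q/2\rfloor$ dihedral vertices, and its core has a vertex labelled $\mathbb Z/2$ exactly when $q$ is odd. But every sentence has an eventually constant truth value on this sequence of groups [Se, Theorem 7.3]. Thus A(1) is the correct statement on the whole of $\mathcal C$.

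**Simplicity cannot be dropped from Theorem A.** The sentence
$$\exists z_1z_2\,\big(z_1\ne1\wedge z_2\ne1\wedge\forall x\,[z_1,xz_2x^{-1}]=1\big)$$
is non-generic. It holds in $\mathbb Z/3$ and in $(\mathbb Z/3*\mathbb Z/3)^2$. The latter group is a graph product over a point and also over a square, and both graphs are almost positive reduced. With Theorem B, this answers the first question of [CKN, §11]: for non-simple sentences the core is interpretable with parameters, but not uniformly.

## 2. Standard facts

We write $C(X)$ for a centraliser. A *parabolic* subgroup is one of the form $P=xG_\Lambda x^{-1}$. We use the following facts from [Gr], [AM, §3] and [Ba].

**(G1)** A word in nontrivial syllables is *reduced* if any two syllables from the same vertex are separated by one from a different, non-adjacent vertex. Every element has a reduced word, unique up to swapping consecutive syllables from adjacent vertices. Each $G_\Lambda$ is the graph product over $\Lambda$, and killing the other vertex groups retracts $G$ onto it. For each $v$,
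$$G=G_{\operatorname{st}v}*_{G_{\operatorname{lk}v}}G_{\Gamma\setminus v}.\tag{1}$$

**(G2)** If $xG_\Lambda x^{-1}\le G_{\Lambda'}$, then $\Lambda\subseteq\Lambda'$ and $x$ can be chosen in $G_{\Lambda'}$. So a parabolic subgroup has a well-defined *type* $\Lambda$. Intersections of parabolic subgroups are parabolic, and every subset $X$ lies in a smallest parabolic subgroup $\operatorname{pc}(X)$.

**(G3)** The normaliser of $P=xG_\Lambda x^{-1}$ is the parabolic subgroup $P\times P^\perp$, where $P^\perp=xG_{\Lambda^\perp}x^{-1}$. By (G2), $Q\le P^\perp$ if and only if $P\le Q^\perp$.

**(G4)** Write $\operatorname{pc}(g)=P_1\times\dots\times P_k$ with each $P_i$ of irreducible type. The coordinates $g_i$ of $g$ are its *components*. We have $\operatorname{pc}(g_i)=P_i$ and
$$C(g)=\prod_iC_{P_i}(g_i)\times\operatorname{pc}(g)^\perp.$$
If the type of $P_i$ has at least two vertices, then $C_{P_i}(g_i)$ is infinite cyclic.

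**Lemma 1.** *Let $\Gamma$ be irreducible with at least two vertices.*

*(a) If $\operatorname{pc}(H)=G$ and $1\ne h\in C(H)$, then $\operatorname{pc}(h)=G$. Hence a non-abelian subgroup $H$ with $\operatorname{pc}(H)=G$ has trivial centraliser.*

*(b) If $\Lambda\subsetneq\Gamma$, then $G_\Lambda\cap tG_\Lambda t^{-1}=1$ for some $t\in G$.*

*Proof.* (a) The normaliser of $\operatorname{pc}(h)$ is parabolic and contains $H$, so it is $G$. Irreducibility and (G3) give $\operatorname{pc}(h)=G$. Thus $H$ lies in the cyclic group $C(h)$.

(b) Take a walk $v_1,\dots,v_n$ in the complement graph that visits every vertex and has $v_1=v_n\notin\Lambda$. Put $t=s_1\cdots s_n$ with $1\ne s_i\in G_{v_i}$. Suppose $xt=ty$, where $x,y$ are reduced words in $G_\Lambda$. Both sides are reduced. On each side $s_1$ is the first $v_1$-syllable, and $s_{i+1}$ is the first $v_{i+1}$-syllable after $s_i$. So the swaps of (G1) match each $s_i$ with itself. On the right, the first syllable from each vertex is some $s_i$. The same must hold on the left, so $x=1$. ∎

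## 3. Formal solutions in amalgams

Let $H=A*_{A_0}B$ act on its Bass–Serre tree. Let $p$ and $e_0$ be the base vertex and edge, with stabilisers $A$ and $A_0$. Write $|g|$ for the distance from $p$ to $gp$, and $\bar g$ for the image of $g$ in $H/\langle\!\langle A_0\rangle\!\rangle$.

A *test triple* $(a,b,t)$ consists of $a,b\in A$ with $\bar1,\bar a,\bar b$ distinct, and $t\in H$ with $A\cap tAt^{-1}=1$. Then no conjugate of $a$ or $b$ fixes an edge, and only the identity fixes $[p,tp]$ pointwise.

**Lemma 2.** *Let $(a,b,t)$ be a test triple, let $M\ge7$, and let $y\in H$ satisfy $|y|\ge|t|$. There are a word $g$ of length at most $16M^2$ in $a,b,t,y$ and an integer $R>|y|$ such that:*

- *$|g|\ge MR/7$;*
- *no nontrivial element of $H$ maps a length-$R$ subsegment of $[p,gp]$ into $[p,gp]$.*

*Proof.* The segments $[p,yp]$ and $a[p,yp]$ begin with different edges. So for one $r\in\{ty,tay\}$, the segment $[p,rp]$ contains $[p,tp]$ and has length $|t|+|y|$. Put $u=rar^{-1}$. It fixes $rp$ and no edge, so $[p,up]$ has midpoint $rp$ and length $d=2|r|$. If $e$ is the first edge of $[p,up]$, the last is $ue$. Define
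$$g=\prod_{j=M+1}^{2M}(ua)^{j-1}ub,\qquad R=7Md.$$
This word has length at most $16M^2$. It traces a path from $p$ to $gp$ made of at least $M^2$ translates of $[p,up]$. At each junction, the two edges form a translate of $(e,ae)$ or $(e,be)$. So the path does not backtrack, and $|g|\ge M^2d=MR/7$.

Label a pair of edges $(he_0,h'e_0)$ by $\overline{h^{-1}h'}$. Labels are well defined and $H$-invariant, and reversing a pair inverts its label. The pairs $(e,ae)$ and $(e,be)$ have different labels.

Parametrise $[p,gp]$ by length, and let $\lambda(s)$ be the label of the two edges at the interior vertex $s$. Replacing every $b$ by $a$ would give a $d$-periodic function $\beta$. The points where $\lambda\ne\beta$ are exactly the junctions given by the letter $b$; call them *defects*. The gaps between consecutive defects have distinct lengths, all in $(Md,2Md]$. So a subsegment of length $R$ has between 3 and 7 defects in its interior.

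Suppose $h$ maps such a subsegment $I$ into $[p,gp]$, by $f(s)=\epsilon s+s_0$ with $\epsilon=\pm1$. Then $\lambda(f(s))=\lambda(s)^\epsilon$ in the interior of $I$. Hence $\beta(f(s))=\beta(s)^\epsilon$ there, with at most 14 exceptions. Each residue class modulo $d$ has more than 14 points in the interior of $I$, so by periodicity there are no exceptions.

It follows that $f$ matches the interior defects of $I$ with those of $f(I)$. Since gap lengths are distinct, $f$ preserves each of two adjacent gaps, so $f$ is the identity. Thus $h$ fixes $I$ pointwise. As $I$ contains a translate of $[p,tp]$, we get $h=1$. ∎

**Proposition 3.** *For every positive formula $\psi(z)$ there is a positive existential formula $\sigma(z,a,b,t)$ with the following properties.*

1. *In every group, $\psi(z)$ implies $\sigma(z,a,b,t)$.*
2. *If $(a,b,t)$ is a test triple in an amalgam $H$ and $H\models\sigma(c,a,b,t)$, then $\psi(c)$ has a formal solution over $H$.*

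*Proof.* Let $n$ be the total length of the words in $\psi$, and put $M=7(3n+1)$. To obtain $\sigma$, replace each $\forall x_i$ by the finite conjunction in which $x_i$ runs over all words of length at most $16M^2$ in $z,a,b,t$ and the $x_j,y_j$ with $j<i$. Property 1 is clear. We prove property 2.

*Values.* We choose values $g_i,h_i$ for $x_i,y_i$ in turn. In round $i$, apply Lemma 2 to an element maximising $|\cdot|$ among $t$, the entries of $c$, and the earlier values. This gives $g_i$ and $R_i$, and $\sigma$ supplies $h_i$. At the end, one system $\Sigma$ of $\psi$ satisfies $\Sigma(c,g,h)=1$.

*Markers.* Each word of $\Sigma$ gives an equation $s_1\cdots s_l=1$, where each $s_j$ is the value of a variable or its inverse. Put $w_j=s_1\cdots s_j$ and consider the tripods spanned by $p,w_{j-1}p,w_jp$. There are at most $n$ tripods in all. Call a segment *cut* if it lies in a side of one of them and has that tripod's centre in its interior.

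At most $3nR_i$ segments of length $R_i$ are cut. By Lemma 2, $[p,g_ip]$ has more than $3nR_i$ subsegments of that length, and they lie in distinct orbits. So one of them, $\mu_i$, has no cut translate. Orient $\mu_i$ away from $p$. Mark a point inside an edge of each $\mu_i$, so that the $m$ marks lie in distinct orbits.

*Inserting letters.* Let $H_i=H*F(x_1,\dots,x_i)$. For vertices $q,q'$ define
$$\omega(q,q')=\prod_{(k,i):\ k\mu_i\subseteq[q,q']}k\,x_i^{\pm1}k^{-1}\in H_m.$$
The sign compares the orientations of $k\mu_i$ and $[q,q']$. The factors are ordered by the positions of their marks along $[q,q']$.

These positions are distinct. Indeed, equal positions force equal indices $i$. Since $H$ inverts no edge, the two translates then have the same direction, so they coincide. Lemma 2 now shows that the elements $k$ are equal.

Clearly $\omega(q',q)=\omega(q,q')^{-1}$ and $\omega(sq,sq')=s\,\omega(q,q')s^{-1}$. As no translate of a marker is cut, the product along each side of our tripods splits at the centre. Therefore
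$$\omega(p,w_{j-1}p)\,\omega(w_{j-1}p,w_jp)=\omega(p,w_jp).$$
Put $\tilde s=\omega(p,sp)\,s$. These three identities give $\widetilde{s^{-1}}=\tilde s^{-1}$ and $\tilde w_{j-1}\tilde s_j=\tilde w_j$. Hence $\Sigma(\tilde c,\tilde g,\tilde h)=1$.

*Conclusion.* By the choice of the $R_i$, we have $\tilde c=c$ and $\tilde g_i,\tilde h_i\in H_i$. The marker $\mu_i$ occurs exactly once in $[p,g_ip]$, so $\tilde g_i\in H_{i-1}x_iH_{i-1}$. Thus $x_i\mapsto\tilde g_i$ defines an automorphism of $H_m$ that fixes $H$ and maps each $H_i$ onto itself. Its inverse sends $(\tilde h_i)$ to a formal solution. ∎

**Corollary 4.** *If $\Gamma$ is irreducible and large, with arbitrary nontrivial vertex groups, then $G$ satisfies no non-generic sentence. In particular, this holds for every nontrivial free product other than $D_\infty$.*

*Proof.* Since $\Gamma$ is large, some $v$ has $|G_{\Gamma\setminus\operatorname{st}v}|\ge3$. Choose distinct nontrivial $a,b$ in this subgroup. The retraction onto it kills $G_{\operatorname{lk}v}$. So Lemma 1(b) completes $a,b$ to a test triple for the splitting (1), with $A=G_{\Gamma\setminus v}$. By Proposition 3, whenever $G\models\psi(c)$ there is a formal solution of $\psi(c)$ over $G$. ∎

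## 4. Proof of Theorem B

Put
$$S=G_{\operatorname{st}v},\qquad Z_v=Z(G_{\operatorname{lk}v}),\qquad V_v=G_v\times Z_v=S\cap C(G_{\operatorname{lk}v}).$$
We define these three subgroups with parameters. This suffices, since $V_v/Z_v\cong G_v$.

**Defining $S$.** If $G_v=\{1,a\}$, then $S=C(a)$. Otherwise choose distinct nontrivial $a,b\in G_v$. Let $c$ witness the non-generic sentence in $G_v$, and let $\sigma$ come from its positive part $\psi$. We claim that
$$G_v\subseteq Y\subseteq S,\qquad\text{where } Y=\{t\in G: G\models\sigma(c,a,b,t)\}.$$
Since $G_{\operatorname{lk}v}\le C(a)\le S$, the claim gives $S=Y\,C(a)$.

The first inclusion holds because $G_v\models\psi(c)$ and $\sigma$ is existential. For the second, suppose $t\in Y\setminus S$, so that $tG_vt^{-1}\ne G_v$. Retract onto $\operatorname{pc}(G_v\cup tG_vt^{-1})$, which by (G2) is a graph product having $G_v$ as a vertex group. The retraction fixes $G_v$ and $tG_vt^{-1}$ pointwise and preserves $\sigma$. So we may assume that this parabolic closure is $G$.

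Then $S\cap tSt^{-1}=1$. Otherwise this parabolic subgroup contains a conjugate $Q$ of a vertex group. If $Q$ has type $\{v\}$, then $G_v=Q=tG_vt^{-1}$. If not, both $G_v$ and $tG_vt^{-1}$ lie in the proper parabolic subgroup $Q^\perp$. Both cases are impossible.

So $(a,b,t)$ is a test triple for (1) with $A=S$, and $\psi(c)$ has a formal solution over $G$. All the $\theta_i(c)$ are nontrivial, which contradicts non-genericity.

**Defining $V_v$ and $Z_v$.** Let $O=\{g\in S:C(g)\not\subseteq S\}$. By (G4), $O\subseteq G_{\operatorname{lk}v}$. Consider the factors of $\operatorname{lk}v$.

- If $\{u\}$ is a factor, then $\operatorname{st}u\supsetneq\operatorname{st}v$ because $\Gamma$ is reduced. So $G_u\subseteq O$.
- If $\Lambda$ is any other factor, then $G_\Lambda$ contains $x_\Lambda,y_\Lambda$ with trivial common centraliser in $G_\Lambda$. Indeed, pick $u\in\Lambda$ and $1\ne x_\Lambda\in G_u$. Let $y_\Lambda$ be its conjugate by the element that Lemma 1(b) gives for $\Lambda\cap\operatorname{st}u\subsetneq\Lambda$.

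Put $x=\prod x_\Lambda$ and $y=\prod y_\Lambda$. Then $V_v=S\cap C(O\cup\{x,y\})$, and $Z_v$ is the set of products of at most $N$ elements of $V_v\cap O$. ∎

## 5. Removing the parameters

From now on $G\in\mathcal C$. "Definable" means definable by a parameter-free formula that depends only on $\mathcal C$.

### Blocks

A group elementarily equivalent to $D_\infty$ has a subgroup of index 2 that is elementarily equivalent to $\mathbb Z$. This subgroup is the centraliser of each of its nontrivial elements. The remaining elements form two conjugacy classes of involutions, each with centraliser of order 2.

Suppose $P=\operatorname{pc}(g)$ has irreducible type. The *block* of $g$ is $P$ if $P$ is conjugate to a non-dihedral vertex group, and is $C_P(g)$ otherwise. Up to conjugacy, a block is therefore one of the following:

- a non-dihedral vertex group;
- a maximal abelian subgroup of a dihedral vertex group;
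- an infinite cyclic group whose parabolic closure has at least two vertices in its type.

All nontrivial elements of a block $E$ have block $E$ and the same parabolic closure. In the third case this follows from Lemma 1(a). The *blocks of* an arbitrary element are the blocks of its components.

Let $\tau(E)$ be the type of $\operatorname{pc}(E)$. Put $E^\perp=\operatorname{pc}(E)^\perp$ and $S(E)=E\times E^\perp$. Blocks $E,F$ are *orthogonal* if $F\le E^\perp$. This relation is symmetric, and a family of pairwise orthogonal blocks has at most $N$ members. Decomposing into components shows that $h\in S(E)$ if and only if every block of $h$ is equal or orthogonal to $E$.

The subgroup $S(E)$ determines $E$. Indeed, suppose $S(E)=S(F)$ with $E\ne F$. Then $\operatorname{pc}(F)\le E^\perp\le F\times F^\perp$, so $F=\operatorname{pc}(F)$. Likewise $E=\operatorname{pc}(E)$. Their types are then two adjacent vertices with equal stars, which is excluded.

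Call $g,h$ *compatible* if every block of $g$ is equal or orthogonal to every block of $h$. The elements compatible with $g$ form the subgroup
$$S(g)=\bigcap_{E\text{ a block of }g}S(E),$$
which contains $C(g)$ by (G4). We will show that compatibility is definable.

### The centraliser test

Call a pair of subgroups $Z\lneq V$ of $G$ *admissible* if:

- **(a)** $Z$ is central in $V$, and $V/Z$ satisfies $\neg\delta$ and some sentence of $\Phi$;
- **(b)** every $g\in V\setminus Z$ satisfies $C(g)\le V\,C(V)$ and $C(C(g))\le V$.

If $v$ is not dihedral, then $(V_v,Z_v)$ is admissible. Indeed, for $g\in V_v\setminus Z_v$ we have $G_{\operatorname{lk}v}\le C(g)\le G_{\operatorname{st}v}\le V_v\,C(V_v)$. Hence $C(C(g))\le G_{\operatorname{st}v}\cap C(G_{\operatorname{lk}v})=V_v$.

**Lemma 5.** *If $(V,Z)$ is admissible, then any two elements of $V$ are compatible.*

*Proof.* Conjugate so that $\operatorname{pc}(V)=G_\Lambda$. Let $\Lambda_j$ be the factors of $\Lambda$, put $P_j=G_{\Lambda_j}$, and let $V_j$ be the projection of $V$ to $P_j$. Then $\operatorname{pc}(V_j)=P_j$. By (b) and (G3),
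$$C(g)\le\prod_jV_j\,C_{P_j}(V_j)\times G_{\Lambda^\perp}\qquad\text{for all }g\in V\setminus Z.\tag{2}$$
So the coordinates of such a $g$ lie in $C(C(g))\le V$. Since $V\setminus Z$ generates $V$, we get $V=\prod_jV_j$. Let $J=\{j:V_j\not\le Z\}$, which is nonempty.

*Step 1: $J$ has one element.* Suppose not, and let $j\in J$. Choose $g\in V_i\setminus Z$ with $i\ne j$. Since $P_j\le C(g)$, (2) gives $P_j=V_j\,C_{P_j}(V_j)$. If $|\Lambda_j|\ge2$, then $P_j$ has trivial centre by Lemma 1(a), so $V_j$ is non-abelian. The same lemma then gives $V_j=P_j$, and $Z$ projects trivially to $P_j$.

Put $\Lambda_J=\bigcup_{j\in J}\Lambda_j$. It follows that $G_u$ meets $V\setminus Z$ for every $u\in\Lambda_J$. By (2), $\operatorname{lk}u\subseteq\Lambda\cup\Lambda^\perp$. Hence $\Lambda_J$ is a module with at least two vertices.

In case (P), some $\Lambda_j$ with $j\in J$ is large. The group $V/Z$ maps onto $P_j$, which inherits its positive sentence.

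In case (A), all these $\Lambda_j$ are large, so $V/Z\cong\prod_{j\in J}P_j$. Take a witness for the sentence of $\Phi$ that holds in $V/Z$. Its single inequation survives in some $P_j$, and its positive part passes to every quotient. So $P_j$ satisfies the sentence.

Both cases contradict Corollary 4.

*Step 2.* Say $J=\{1\}$, so that $V=V_1Z$. Commuting elements are compatible, and each $S(g)$ is a subgroup. So we are done if $V_1$ is abelian or $P_1$ is a non-dihedral vertex group.

Otherwise $C_{P_1}(V_1)=1$. Then $V/Z\cong V_1$, and (2) gives
$$C_{P_1}(g)\le V_1\qquad\text{for all }1\ne g\in V_1.\tag{3}$$
We derive a contradiction with (a).

If $P_1$ is a dihedral vertex group, then $V_1$ meets its abelian subgroup of index 2 nontrivially, and so contains it. Thus $V_1=P_1$, which satisfies $\delta$.

Now let $|\Lambda_1|\ge2$, and work inside $P_1$. By Corollary 4, it suffices to show that $V_1$ equals $P_1$ or is a nontrivial free product. Assume $V_1\ne P_1$. We find a splitting of $P_1$ on whose tree $V_1$ has trivial edge stabilisers.

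- If $\Lambda_1$ is disconnected, use a free splitting given by the disconnection.
- If $\Lambda_1$ is connected, then $V_1$ meets every conjugate of a vertex group trivially. Otherwise (3), applied repeatedly along edges, would give $V_1=P_1$. By (3) again, $V_1$ meets every conjugate of a link subgroup trivially. Use the splitting (1) at any vertex.

In both cases the vertex stabilisers are proper parabolic subgroups of $P_1$, so $V_1$ fixes no vertex. As $V_1$ is not cyclic, it is a nontrivial free product by Bass–Serre theory. ∎

### Interpreting the blocks

**Proposition 6.** *There are a definable set $\Omega\subseteq G$ and a surjection $g\mapsto E(g)$ from $\Omega$ to the set of blocks such that:*

- *$E(g)$ is a block of $g$, and every nontrivial element of a block lies in $\Omega$;*
- *equality, orthogonality and conjugacy of $E(g)$ and $E(h)$ are definable;*
- *$E(g)$ is isomorphic to a quotient of two subgroups uniformly definable from $g$.*

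*Proof.* Consider all pairs $(V,Z)$ defined by the formulas of §4, for all sentences of $\Phi$ and all parameter values. Admissibility is a first-order condition on the parameters. Write $g\approx h$ if $g,h$ commute or both lie in $V$ for such an admissible pair. This relation is definable, and it implies compatibility by Lemma 5.

Now $g,h$ are compatible if and only if
$$g=g_1\cdots g_N,\qquad h=h_1\cdots h_N,\qquad g_i\approx h_j\ \text{ for all }i,j$$
for some $g_i,h_j$. This condition is sufficient because compatibility is symmetric and each $S(\cdot)$ is a subgroup. For necessity, take the components, padded with 1's. A component of $g$ and a component of $h$ either commute or lie in a common conjugate of a non-dihedral $G_v\le V_v$. So compatibility is definable.

Let $U(g)=\{h:S(h)\supseteq S(g)\}$. Let $U^+(g)$ be the set of products of at most $N$ elements $h$ with $S(h)\supsetneq S(g)$. If a block $F$ satisfies $S(F)\supseteq S(g)$, then $g\in S(F)$, and so $F\le S(g)$. Such blocks are therefore pairwise orthogonal, and
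$$U(g)=\prod_{S(F)\supseteq S(g)}F,\qquad U^+(g)=\prod_{S(F)\supsetneq S(g)}F.$$

Put $\Omega=\{g:g\notin U^+(g)\}$. An element $g$ lies in $\Omega$ exactly when it has a block $E$ with $S(E)=S(g)$. This block is unique; call it $E(g)$. Then $U(g)/U^+(g)\cong E(g)$.

Finally, $E(g)=E(h)$ if and only if $S(g)=S(h)$. The two blocks are equal or orthogonal if and only if $h\in S(g)$. Conjugacy is definable because $E(xgx^{-1})=xE(g)x^{-1}$. ∎

## 6. Reading off the core

### A formula for the core

We will use the following observation several times.

$(*)$ *If $w$ is dominated and $\Lambda^\perp\subseteq\operatorname{st}w$, then $\Lambda^\perp\subseteq\operatorname{lk}w$.*

Indeed, if $w\in\Lambda^\perp$, then a vertex dominating $w$ lies in $\Lambda^\perp$ but not in $\operatorname{st}w$.

Let $L=\Lambda^\perp$, where $\Lambda$ is irreducible and $|\Lambda|\ge2$. Note that $L=\bigcap_{w\in\Lambda}\operatorname{st}w$, and that the link of every weak vertex has this form. Let $T_L$ be the set of weak vertices with link $L$, and put
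$$D_L=\{w\notin T_L:L\subseteq\operatorname{st}w\},\qquad I_L=\bigcap_{w\in D_L}\operatorname{st}w.$$
An empty intersection means the whole graph. If $I_L$ meets $T_L$, it contains $T_L$. Define
$$k(L)=\begin{cases}0&\text{if }I_L=L,\\ 2&\text{if }I_L\text{ meets }T_L,\\ 1&\text{otherwise.}\end{cases}$$

**Lemma 7.** *The core contains exactly $k(L)$ vertices of $T_L$.*

*Proof.* If $T_L$ is empty, then $\Lambda\subseteq D_L$ and $k(L)=0$. Otherwise let $u\in T_L$. It is redundant exactly when
$$I_L\cap\bigcap_{u'\in T_L\setminus u}\operatorname{st}u'=L.$$
For $|T_L|=1$ this says $k(L)=0$. For $|T_L|=2$ it says $k(L)\le1$. For $|T_L|\ge3$ it always holds. So $u$ is redundant if and only if $|T_L|>k(L)$. Also $|T_L|\ge k(L)$, because if $u\in I_L$, then a vertex dominating $u$ must lie in $T_L$.

By induction, it remains to check the effect of deleting a redundant vertex $v\ne u$. We show that $u$ stays dominated, gains no weak twin, and keeps its value of $k$. Write $\operatorname{lk}v=\bigcap_{w\in W}\operatorname{st}w$ with $v\notin W$. For each $y\notin\operatorname{lk}v$, choose $w_y\in W$ with $y\notin\operatorname{st}w_y$.

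- If $v$ dominates $u$, so does $w_u$. So $u$ stays dominated.
- If $v\in L\setminus\operatorname{st}y$, then $u\in\operatorname{lk}v\subseteq\operatorname{st}w_y$, and $w_y\ne u$ by $(*)$. Thus $w_y\in L\setminus\operatorname{st}y$. So no new inclusion $\operatorname{lk}u\subseteq\operatorname{st}y$ appears, for any weak $u$. Hence $T_L$ and $D_L$ change only by losing $v$.
- If $v\in D_L$, then $(*)$ gives $L\subsetneq\operatorname{lk}v$, and a second use of $(*)$ gives $W\subseteq D_L$. So $v\notin I_L$, and the term $\operatorname{st}v$ can be omitted from the intersection. In every case, then, $I_L$ changes only by losing $v$.
- If $v\in I_L\setminus L$, then $v\notin D_L$, so $D_L\subseteq\operatorname{lk}v\subseteq\operatorname{st}w_u$. Thus $w_u\in I_L\setminus L$ as well.

So $k(L)$ is unchanged. ∎

### Proof of Theorem A

**Firm and loose blocks.** Call a block $E$ *loose* if $E\models\zeta$, $|E|>2$, and $E^\perp\le F^\perp$ for some block $F\ne E$. Otherwise call it *firm*. This is definable, since $E^\perp$ is generated by the blocks orthogonal to $E$.

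An infinite block $E\ne\operatorname{pc}(E)$ is loose: take for $F$ another block in $\operatorname{pc}(E)$. A non-dihedral $G_v$ is loose exactly when $v$ is weak, because $G_{\operatorname{lk}v}\le F^\perp$ means $F\le G_{(\operatorname{lk}v)^\perp}$. So the firm blocks are the conjugates of the non-weak, non-dihedral vertex groups and of the order-2 subgroups of dihedral vertex groups. Call their conjugacy classes *firm nodes*. They are exactly the non-weak vertices of the split core, with the correct labels.

**Free nodes.** Consider the elements $g\in\Omega$ of the form $[[g_1,g_2],[g_3,g_4]]$ for which $E(g)$ is loose. For these, $|\tau(E(g))|\ge2$, so $E(g)\cong\mathbb Z$. Indeed, otherwise $g$ would survive the retraction onto a weak or dihedral vertex group, and such groups are metabelian. Call the resulting sets $L=\tau(E(g))^\perp$ *free nodes*.

The link of each weak vertex $v$ is a free node. To see this, let $w$ dominate $v$. The kernel of $G_v*G_w\to G_v\times G_w$ is a non-abelian free group. A nontrivial double commutator in it lies in a block of type $\{v,w\}$, and $\{v,w\}^\perp=\operatorname{lk}v$.

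**The graph of nodes.** The relation $\tau(F)\subseteq\tau(E)^\perp$ says that a conjugate of $F$ is orthogonal to $E$, so it is definable. Every singleton is a type, so $\tau(E)^\perp=\tau(E')^\perp$ is definable too. Hence the set of nodes is interpretable.

For each node $y$, let $\tau(y)$ be the type of a representing block. Join $y$ and $y'$ when $\tau(y')\subseteq\tau(y)^\perp$. This relation is symmetric, and so does not depend on the representatives. For $u\in\Gamma$, let $y_u$ be the free node $\operatorname{lk}u$ if $u$ is weak, and a firm node of type $\{u\}$ otherwise. Then $u,u'$ are adjacent exactly when $y_u,y_{u'}$ are.

By Lemma 7, the split core is obtained from the graph of nodes by replacing each free node $L$ with $k(L)$ non-adjacent copies. It remains to show that $k$ is definable.

**Defining $k$.** Call a firm node $y$ *lonely* if its vertex has no non-weak twin. This is definable. Since no two twins of $\Gamma$ both have order 2, it says that the firm nodes $y'$ with $\tau(y')^\perp=\tau(y)^\perp$ are either $y$ alone or exactly two nodes of order 2.

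Put $y^*=\operatorname{st}v$ if $y$ is lonely of type $\{v\}$, and $y^*=\tau(y)^\perp$ otherwise. The relation $\tau(y')\subseteq y^*$ is definable: either $y,y'$ are adjacent, or $y$ is lonely and $y'$ is firm with $\tau(y')^\perp=\tau(y)^\perp$. Moreover, $u\in y^*$ if and only if $\tau(y_u)\subseteq y^*$. So inclusions between intersections of sets $y^*$ can be tested by quantifying over nodes.

For a free node $L$, we claim that
$$I_L=\bigcap\{\,y^*: y\text{ a node},\ y\ne L,\ L\subseteq y^*\,\}.$$
Each $y^*$ on the right is an intersection of stars of vertices in $D_L$. These vertices are the vertex of $y$ if $y$ is lonely, two non-weak twins if $y$ is any other firm node, and the vertices of $\tau(y)$ if $y$ is free. Conversely, let $w\in D_L$. Then $y_w\ne L$ and $L\subseteq y_w^*\subseteq\operatorname{st}w$; when $y_w$ is not lonely, $w$ is dominated and this follows from $(*)$. This proves the claim.

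Now $k(L)=0$ means $I_L=L$, and $k(L)=2$ means $\tau(L)\subseteq I_L$. Both conditions are definable.

**Conclusion.** A bounded number of copies of a node can be coded by extra coordinates, recording only whether each coordinate is trivial. The relation of having the same link in $\Gamma$ is equality of the sets $\tau(y)^\perp$. This proves A(1).

Under the hypothesis of A(2), each class of order-2 nodes with a common link has size $q\le2N+1$. So $q$ is definable by counting. Replace the class by $\lfloor q/2\rfloor$ vertices marked $D_\infty$ and $q\bmod2$ vertices labelled $\mathbb Z/2$. This proves A(2).

For A(3), only finitely many vertex groups are involved. So $G$ and $G'$ lie in a common class $\mathcal C$ in which $N$ bounds both numbers of vertices. Choose finitely many sentences that separate the elementary classes of the labels. By A(2), a single sentence describes the core of $G$ together with the elementary class of each label. That sentence also holds in $G'$. ∎
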